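\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\widetilde{\mathcal A}_\psi(M)}
\newcommand{\Lie}{\mathcal L}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\w}{\wedge}
\newcommand{\ol}{\overline}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\GRic}{\mathrm{GRic}}
\newcommand{\Ham}{\mathrm{Ham}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the moment map theorem\\
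in generalized K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goto proved that the generalized scalar curvature is the moment map for the
Hamiltonian action on almost generalized K\"ahler structures of symplectic
type. We give a short, self-contained proof. The integral of the curvature
against a Hamiltonian is a quadratic expression in a normalized pure spinor,
and the moment map identity is the derivative of this expression. The argument
uses no connection and never differentiates the structure equation of the
spinor. It applies to closed pure spinors of every type.
\end{abstract}
{\renewcommand{\thefootnote}{}\footnotetext{{\sc Key words}: generalized
K\"ahler structure, pure spinor, scalar curvature, moment map.
MSC: 53D18, 53D20.}}

\section{Introduction}
Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$.
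Its compatible almost complex structures form an infinite dimensional K\"ahler
manifold, and Hamiltonian diffeomorphisms are symmetries of that manifold. The
model for what follows is a result of Fujiki and Donaldson.

\begin{theorem}[\cite{Fu}, \cite{Do1}]
This action is Hamiltonian, with the Hermitian scalar curvature as its moment
map.
\end{theorem}

Goto \cite{Go1} extended this to generalized K\"ahler geometry. Fix a closed
real $2$-form $b$ and put $\psi=e^{b+i\omega}$. Let $\A$ be the space of almost
generalized complex structures compatible with $\psi$. Each $\J\in\A$ is given
locally by a pure spinor $\phi$, which satisfies a structure equation
$$d\phi=\eta\cdot\phi+N\cdot\phi .$$
Here $\eta$ is a real section of $T_M\oplus T_M^*$ and $N$ is the Nijenhuis
tensor. From $\eta$ and the length of $\phi$ one builds a global function
$\GR_\J$, the generalized scalar curvature (Definition \ref{def:GR}). The
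purpose of this paper is to give a simpler proof of the main theorem of
\cite{Go1}:

\medskip
\noindent{\sc Theorem \ref{th:main}.} {\it The generalized Hamiltonian action
on $\A$ has the equivariant moment map
$$\lan\mu(\J),f\ran=i^{-n}\int_M f\,\GR_\J\,\lan\psi,\ol\psi\ran_s,
\qquad f\in C_0^\infty(M).$$}

The normalization of the symplectic form is specified in
Section \ref{sec:moment}. Our proof rests on a formula for $\mu$ itself. Let
$e_f$ be the generalized Hamiltonian element of a function $f$ with small
support. If $\phi$ has unit length for the Hermitian form $(\ ,\ )$ defined by
the Mukai pairing, then
\begin{equation}\label{eq:idea}
\int_M f\,\GR_\J\,\vol=-2i\int_M(L_{e_f}\phi,\phi)\,\vol .
\end{equation}
The right side has the familiar shape of the moment map of a unitary
representation. Moving $\phi$ by the spin action of an infinitesimal rotation
$a$ replaces $L_{e_f}$ by its commutator with $a$, and the theorem follows in
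three lines.

The proof in \cite[Sections 7 and 8]{Go1} begins with the symplectic form and
reassembles the derivative of $\GR$ from it term by term, with the help of nine
lemmas. It differentiates the structure equation, transfers pairings from
$\phi$ to $\psi$, and removes the terms in $N$ and $\dot N$ by proving
$N\cdot\psi=0$. None of these steps occurs here. The tensor $N$ drops out of
\eqref{eq:idea} for degree reasons before any variation is taken, and the
compatibility of $\J$ with $\psi$ plays no part in the calculation.

Section \ref{sec:gc} collects the standard facts about spinors that we use.
Section \ref{sec:GR} defines the curvature, and Section \ref{sec:moment} states
the theorem. In Section \ref{sec:prelim} we prove one algebraic lemma and
formula \eqref{eq:idea}, and in Section \ref{sec:proof} we deduce the theorem.
Section \ref{sec:general} treats arbitrary closed pure spinors and checks the
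constant on an example.

The closest precedent for the method is due to Donaldson \cite{Do2}. On a Fano
manifold he lifts complex structures to $n$-forms with values in a line bundle,
and reads off a different moment map, that of the Ding functional, from the
linear action on these forms. The moment map of the spin representation, which
appears in Lemma \ref{lem:alg}(2), was used by Hitchin \cite{Hi}. For ordinary
almost complex structures, Garc\'ia-Prada, Salamon and Trautwein \cite{GST}
showed that the variational formula needs only a volume form.

Boulanger \cite{Bo} proved the moment map property in the toric case. Goto
\cite{Go2} later treated twisted structures of arbitrary type. Normalized
spinors, and pairings of a spinor with a Lie derivative of its conjugate,
already enter the definition of the curvature there, and we borrow both
devices. (The step by step comparison above refers to \cite{Go1} only.)
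Apostolov, Streets and Ustinovskiy \cite{ASU1}, \cite{ASU2} build on Goto's
variational formulas and express the curvature in bihermitian terms.

\section{Spinors and generalized complex structures}\label{sec:gc}
The material of this section is standard; see \cite{Gu}. Differential forms
are complex valued unless stated otherwise.

Give $\T=T_M\oplus T^*_M$ the metric
$\lan v+\xi,u+\theta\ran=\frac12(\xi(u)+\theta(v))$. It acts on forms by
$(v+\xi)\cdot\alpha=\iota_v\alpha+\xi\w\alpha$, so that
$x\cdot y+y\cdot x=2\lan x,y\ran$. The Mukai pairing is the top degree form
$\lan\alpha,\beta\ran_s=(\alpha\w\sigma\beta)_{[2n]}$, where $\sigma$ reverses
the order of wedge products of $1$-forms. It satisfies
\begin{equation}\label{eq:mukai}
\begin{gathered}
\lan\beta,\alpha\ran_s=(-1)^n\lan\alpha,\beta\ran_s,\qquad
\lan x\cdot\alpha,\beta\ran_s=-\lan\alpha,x\cdot\beta\ran_s,\\
\int_M\lan d\alpha,\beta\ran_s=\int_M\lan\alpha,d\beta\ran_s .
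\end{gathered}
\end{equation}
The last rule is Stokes' theorem, since $d\sigma\beta=(-1)^q\sigma d\beta$ for
a $q$-form $\beta$.

The bundle $\so(\T)$ is spanned by the endomorphisms
$$x\w y:\ z\longmapsto2\lan y,z\ran x-2\lan x,z\ran y .$$
Its spin action $a\mapsto\hat a$ on forms is the linear map with
\begin{equation}\label{eq:spin}
\widehat{x\w y}=\tfrac12(x\cdot y-y\cdot x)=x\cdot y-\lan x,y\ran .
\end{equation}
One has $[\hat a,z]=a(z)$ as operators on forms, and $\hat a$ is skew for the
Mukai pairing by \eqref{eq:mukai}.

A section $x=v+\xi$ of $\T$ defines a Lie derivative on forms and on sections
of $\T$:
\begin{align*}
L_x\alpha&=d(x\cdot\alpha)+x\cdot d\alpha=\Lie_v\alpha+d\xi\w\alpha,\\
L_x(u+\theta)&=[v,u]+\Lie_v\theta-\iota_ud\xi .
\end{align*}
On endomorphisms of $\T$ we put $L_xc=[L_x,c]$. By Cartan's formulas, $L_x$
obeys the Leibniz rule for the metric and for Clifford multiplication. Hence,
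for sections $a$ of $\so(\T)$ and $c$ of $\mathrm{End}(\T)$,
\begin{equation}\label{eq:leibniz}
[L_x,\hat a]=\widehat{L_xa},\qquad \tr(L_xc)=v(\tr c).
\end{equation}

An {\it almost generalized complex structure} is a section $\J$ of $\so(\T)$
with $\J^2=-1$. Let $E\subset\T^{\mathbb C}$ be its $(-i)$-eigenbundle. The
forms annihilated by $E$ make up a line bundle $K_\J$, and a local generator
$\phi$ of $K_\J$ is called a {\it nondegenerate pure spinor} for $\J$. We use
the following linear algebra \cite{Gu}: $\phi$ is even or odd,
$\lan\phi,\ol\phi\ran_s$ vanishes nowhere, and $w\mapsto w\cdot\phi$ is an
isomorphism from $\w^\bullet\ol E$ onto the bundle of all forms. Since
$y+i\J y\in E$, we have
\begin{equation}\label{eq:J}
(\J y)\cdot\phi=i\,y\cdot\phi\qquad(y\in\T).
\end{equation}

For sections $x,y$ of $E$, the Leibniz rule gives
$y\cdot x\cdot d\phi=-(L_xy)\cdot\phi\in\ol E\cdot\phi$. As $E$ acts on
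$\w^\bullet\ol E\cdot\phi$ by contraction, $d\phi$ has no component in
$\w^k\ol E\cdot\phi$ for $k>3$. Parity excludes $k=0,2$. Therefore
\begin{equation}\label{eq:structure}
d\phi=\eta\cdot\phi+N\cdot\phi
\end{equation}
for unique real sections $\eta$ of $\T$ and $N$ of $\w^3E\oplus\w^3\ol E$.

\section{The generalized scalar curvature}\label{sec:GR}
The closed form $\psi=e^{b+i\omega}$ is a nondegenerate pure spinor. We write
$\J_\psi$ for its generalized complex structure and put
$$\vol=i^{-n}\lan\psi,\ol\psi\ran_s=2^n\omega^n/n!\,.$$
Let $\J$ be any almost generalized complex structure, and $\phi$ a local
generator of $K_\J$. Define a nowhere zero real function $\rho$ and a real
section $A_\phi$ of $\T$ by
$$\lan\phi,\ol\phi\ran_s=\rho\,\lan\psi,\ol\psi\ran_s,\qquad
A_\phi=-2\J\eta+\J\,d\log|\rho| .$$
Write $A_\phi=u+\theta$ and $p=\theta+\iota_ub$. Then
$A_\phi\cdot\ol\psi=(p-i\,\iota_u\omega)\w\ol\psi$, and so
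\begin{equation}\label{eq:PQ}
d(A_\phi\cdot\ol\psi)=(P-iQ)\w\ol\psi,\qquad P=dp,\quad Q=d\iota_u\omega .
\end{equation}

These forms do not depend on $\phi$. Indeed, multiply $\phi$ by $e^{r+is}$
with $r,s$ real. By \eqref{eq:J} this adds $dr+\J ds$ to $\eta$, and it adds
$2r$ to $\log|\rho|$. So $A_\phi$ changes by the closed $1$-form $2\,ds$.

\begin{definition}[\cite{Go1}]\label{def:GR}
The {\it generalized Ricci form} and the {\it generalized scalar curvature} of
$\J$ are
$$\GRic_\J=-P,\qquad \GR_\J=\frac{n\,P\w\omega^{n-1}}{\omega^n}.$$
\end{definition}

We call $\phi$ {\it normalized} if $\rho$ is the constant $1$ or $-1$.
Normalized generators exist near every point, and for them $A_\phi=-2\J\eta$.

\section{The moment map theorem}\label{sec:moment}
We say that $\J$ is {\it compatible} with $\psi$ if it commutes with $\J_\psi$
and $\lan-\J\J_\psi\,\cdot\,,\cdot\,\ran$ is positive definite. Let $\A$ be the
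space of such $\J$; no integrability is assumed. A tangent vector at $\J$ is a
section $\dot\J$ of $\so(\T)$ that anticommutes with $\J$ and commutes with
$\J_\psi$. The symplectic form is
\begin{equation}\label{eq:Omega}
\Omega(\dot\J_1,\dot\J_2)=\frac14\int_M\tr(\J\dot\J_1\dot\J_2)\,\vol ,
\end{equation}
where $\tr$ is the trace on $\T$. At each point of $M$ the compatible
structures form the adjoint orbit $U(n,n)/U(n)\times U(n)$, and the integrand
is a fixed multiple of its Kirillov--Kostant--Souriau form. Thus $\Omega$ is
closed and weakly nondegenerate.

For a Hamiltonian diffeomorphism $F$, let $g_F=e^b\circ F^*\circ e^{-b}$. These
operators on forms make up the {\it generalized Hamiltonian group}
$\Ham^b_\omega(M)$. By conjugation they act on sections of $\T$, and hence on
almost generalized complex structures. Since $g_F\psi=\psi$, they preserve $\A$
and $\Omega$.

The Lie algebra of this group is the space $C_0^\infty(M)$ of real functions
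with $\int_Mf\,\vol=0$. For any real function $f$, put
$$\iota_{v_f}\omega=df,\qquad e_f=v_f-\iota_{v_f}b=\J_\psi\,df .$$
Because $e^b\circ\Lie_{v_f}\circ e^{-b}=L_{e_f}$, the vector field induced by
$f$ on $\A$ is $\J\mapsto L_{e_f}\J$.

\begin{theorem}[Goto]\label{th:main}
The map $\mu:\A\to C_0^\infty(M)^*$ defined by
$$\lan\mu(\J),f\ran=\mu_f(\J):=\int_Mf\,\GR_\J\,\vol$$
is an equivariant moment map for the action of $\Ham_\omega^b(M)$. That is,
\begin{align}
d\mu_f(\dot\J)&=\Omega(L_{e_f}\J,\dot\J),\label{eq:moment}\\
\mu_{F^*f}(g_F\J g_F^{-1})&=\mu_f(\J).\label{eq:equiv}
\end{align}
\end{theorem}

\begin{remark}
The $2$-form printed in \cite[Section 6]{Go1} has the coefficient $-1$ where
\eqref{eq:Omega} has $\frac14$. Rescaling a symplectic form rescales its moment
map by the same constant, so this is a question of normalization only. For the
trace on $\T$ and the curvature of Definition \ref{def:GR}, the correct
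coefficient is $\frac14$. Example \ref{ex:torus} confirms this directly.
\end{remark}

\section{Preliminary results}\label{sec:prelim}
Let $\phi$ generate $K_\J$ over an open set $U$. For forms on $U$ put
$$(\alpha,\beta)=\lan\alpha,\ol\beta\ran_s\big/\lan\phi,\ol\phi\ran_s .$$
By \eqref{eq:mukai} this is a pointwise Hermitian form, indefinite in general,
with
$$(\phi,\phi)=1,\qquad (x\cdot\alpha,\beta)=-(\alpha,\ol x\cdot\beta),\qquad
(\hat a\alpha,\beta)=-(\alpha,\hat a\beta)$$
for $x\in\T^{\mathbb C}$ and real $a\in\so(\T)$.

\begin{lemma}\label{lem:alg}
For real $x,y\in\T$, real $a\in\so(\T)$ and $N\in\w^3E\oplus\w^3\ol E$,
\begin{enumerate}
\item[\rm(1)] $(x\cdot y\cdot\phi,\phi)=\lan x,y\ran-i\lan x,\J y\ran$,
\item[\rm(2)] $(\hat a\phi,\phi)=\frac i4\tr(a\J)$,
\item[\rm(3)] $(x\cdot N\cdot\phi,\phi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conjugate of $(x\cdot y\cdot\phi,\phi)$ is $(y\cdot x\cdot\phi,\phi)$,
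so its real part is $\lan x,y\ran$. Replacing $y$ by $\J y$ and using
\eqref{eq:J} shows that its imaginary part is $-\lan x,\J y\ran$.

(2) It is enough to take $a=x\w y$. By \eqref{eq:spin} and (1), the left side
is $-i\lan x,\J y\ran$. On the right,
$\tr(a\J)=2\lan y,\J x\ran-2\lan x,\J y\ran=-4\lan x,\J y\ran$.

(3) For $z\in\ol E$ we have
$(z\cdot\alpha,\phi)=-(\alpha,\ol z\cdot\phi)=0$ for every $\alpha$. Now
$N\cdot\phi$ is a sum of terms $z_1\cdot z_2\cdot z_3\cdot\phi$ with
$z_k\in\ol E$. After the substitution
$x\cdot z_1=2\lan x,z_1\ran-z_1\cdot x$, every term of $x\cdot N\cdot\phi$
begins with $z_1$ or $z_2$.
\end{proof}

\begin{proposition}\label{prop:key}
If $\phi$ is normalized and $f$ has compact support in $U$, then
$$\int_Mf\,\GR_\J\,\vol=2\int_M\lan e_f,A_\phi\ran\,\vol
=-2i\int_M(L_{e_f}\phi,\phi)\,\vol .$$
\end{proposition}

\begin{proof}
Write $v=v_f$ and $e=e_f$. Contracting $p\w\omega^n=0$ with $v$ gives
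$p(v)\,\omega^n=n\,p\w df\w\omega^{n-1}$. By Stokes' theorem,
$$\int_Mf\,\GR_\J\,\omega^n=n\int_Mf\,dp\w\omega^{n-1}=\int_Mp(v)\,\omega^n .$$
Since $p(v)=\theta(v)+b(u,v)=2\lan e,A_\phi\ran$, the first equality follows.

As $\phi$ is normalized, $(\alpha,\beta)\,\vol$ is a constant multiple of
$\lan\alpha,\ol\beta\ran_s$. So \eqref{eq:mukai} gives
$$\int_M(d(e\cdot\phi),\phi)\,\vol=\int_M(e\cdot\phi,d\phi)\,\vol
=-\int_M\ol{(e\cdot d\phi,\phi)}\,\vol .$$
Add $\int_M(e\cdot d\phi,\phi)\,\vol$ to both sides. By \eqref{eq:structure}
and Lemma \ref{lem:alg}(1) and (3),
$$\int_M(L_e\phi,\phi)\,\vol=2i\int_M\im(e\cdot d\phi,\phi)\,\vol
=-2i\int_M\lan e,\J\eta\ran\,\vol .$$
Since $A_\phi=-2\J\eta$, this is the second equality.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We prove \eqref{eq:moment} for all real functions $f$, with no condition on
the mean. Both sides are linear in $f$. By a partition of unity we may
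therefore assume that $f$ is supported in an open set on which $K_\J$ has a
normalized generator $\phi$. Write $e=e_f$.

Given $\dot\J$, put $a=\frac12\J\dot\J$. This is a section of $\so(\T)$ that
commutes with $\J_\psi$ and satisfies $[a,\J]=\dot\J$. So
$\J_t=\exp(ta)\,\J\exp(-ta)$ is a curve in $\A$ with velocity $\dot\J$ at
$t=0$. As $\GR_\J$ is a smooth function of the $2$-jet of $\J$, we may compute
$d\mu_f(\dot\J)$ along this curve.

The spinor $\phi_t=\exp(t\hat a)\phi$ generates $K_{\J_t}$, because
$[\hat a,z]=a(z)$. Since $\hat a$ is real and skew,
$\lan\phi_t,\ol\phi_t\ran_s$ is independent of $t$. Hence each $\phi_t$ is
normalized, and all of them define the same Hermitian form. Proposition
\ref{prop:key} gives $\mu_f(\J_t)=-2i\int_M(L_e\phi_t,\phi_t)\,\vol$, and
therefore
\begin{align*}
d\mu_f(\dot\J)
&=-2i\int_M\big\{(L_e\hat a\phi,\phi)+(L_e\phi,\hat a\phi)\big\}\,\vol
 =-2i\int_M([L_e,\hat a]\phi,\phi)\,\vol\\
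&=\frac12\int_M\tr\big((L_ea)\,\J\big)\,\vol
 =-\frac12\int_M\tr\big(a\,L_e\J\big)\,\vol\\
&=-\Omega(\dot\J,L_e\J)=\Omega(L_e\J,\dot\J).
\end{align*}
The third equality is \eqref{eq:leibniz} combined with Lemma \ref{lem:alg}(2).
The fourth holds because $\tr L_e(a\J)=v_f(\tr(a\J))$ and $v_f$ preserves
$\vol$. This proves \eqref{eq:moment}.

Equivariance is a matter of naturality. The operator $g=g_F$ commutes with
$d$, fixes $\psi$ and $\ol\psi$, acts on $1$-forms in $\T$ as $F^*$, and
satisfies $\lan g\alpha,g\beta\ran_s=F^*\lan\alpha,\beta\ran_s$. So the
generator $g\phi$ of $K_{g\J g^{-1}}$ has the data $g\eta$, $F^*\rho$ and
$gA_\phi$. Applying $g$ to \eqref{eq:PQ} shows that $P$ is replaced by $F^*P$.
Thus $\GR_{g\J g^{-1}}=F^*\GR_\J$, and \eqref{eq:equiv} follows because $F$
preserves $\vol$. \qed

\section{Closed pure spinors of arbitrary type}\label{sec:general}
The calculation above used only two properties of $e_f$: its vector part
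preserves $\vol$, and the first equality of Proposition \ref{prop:key} holds.
Both persist when $\psi$ is any closed nondegenerate pure spinor on $M$. In
that case put $\vol=i^{-n}\lan\psi,\ol\psi\ran_s$, orient $M$ by this form, and
set
\begin{equation}\label{eq:GRgeneral}
e_f=\J_\psi\,df,\qquad
\GR_\J=2\im\frac{\lan\psi,\,d(A_\phi\cdot\ol\psi)\ran_s}
{\lan\psi,\ol\psi\ran_s}.
\end{equation}
The function $\GR_\J$ is independent of $\phi$, since $d(ds\w\ol\psi)=0$. Up to
a constant factor it is the one proposed in \cite[Section 5]{Go1}. For
compatible $\J$, the next statement is announced in \cite{Go1} and falls within
the framework of \cite{Go2}.

\begin{proposition}
With the definitions \eqref{eq:GRgeneral}, the identity \eqref{eq:moment} holds
at every almost generalized complex structure $\J$, compatible with $\psi$ or
not, and for every section $\dot\J$ of $\so(\T)$ that anticommutes with $\J$.
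\end{proposition}

\begin{proof}
Write $e_f=v+\xi$. By \eqref{eq:J}, $L_{e_f}\psi=d(i\,df\w\psi)=0$. Since
$L_{e_f}=\Lie_v+d\xi\w$, and $d\xi\w$ is skew for the Mukai pairing, $v$
preserves $\vol$.

Next let $(\ ,\ )_\psi$ be the Hermitian form of Section \ref{sec:prelim} for
the spinor $\psi$, and let $f$ be supported in the domain of $\phi$. By
\eqref{eq:mukai} and Lemma \ref{lem:alg}(1), applied to $\psi$,
\begin{align*}
\int_Mf\,\GR_\J\,\vol
&=2\im\int_M(df\cdot\psi,A_\phi\cdot\psi)_\psi\,\vol\\
&=-2\im\int_M(A_\phi\cdot df\cdot\psi,\psi)_\psi\,\vol
=2\int_M\lan A_\phi,e_f\ran\,\vol .
\end{align*}
This is the first equality of Proposition \ref{prop:key}. In particular,
\eqref{eq:GRgeneral} agrees with Definition \ref{def:GR} when
$\psi=e^{b+i\omega}$. The second equality and the calculation of Section
\ref{sec:proof} now apply unchanged, along the same curve $\J_t$.
\end{proof}

\begin{example}\label{ex:torus}
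On $\mathbb R^2/\mathbb Z^2$ take $\psi=e^{i\,dx\w dy}$ and
$\phi=e^{-w}dx-ie^{w}dy$, where $w=w(x)$. Then $\rho=1$, $\eta=w'dx$ and
$A_\phi=2w'e^{2w}dy$, so $\GR_\J=(e^{2w})''$. Let $f=f(x)$, so that
$e_f=-f'\partial_y$, and vary $w$ by $\dot w(x)$. In the frame $(dx,dy)$ of
$T^*_M$,
\begin{gather*}
\J=\begin{pmatrix}0&e^{-2w}\\-e^{2w}&0\end{pmatrix},\qquad
L_{e_f}\J=f''e^{2w}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\\
\dot\J=-2\dot w\begin{pmatrix}0&e^{-2w}\\e^{2w}&0\end{pmatrix}.
\end{gather*}
The summand $T_M$ contributes the same trace as $T_M^*$, and hence
$\tr(\J\,(L_{e_f}\J)\,\dot\J)=8f''\dot w\,e^{2w}$. Both sides of
\eqref{eq:moment} are therefore equal to $2\int_Mf''\dot w\,e^{2w}\,\vol$.
\end{example}

\end{document}
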